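\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\bbc{{\mathbb C}}
\def\cK{{\mathcal K}}

\begin{document}

\title{Complex Haar Systems Without Local Connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies the compact spaces which carry a complex Haar system of dimension at least two. Such a space is known to be planar if it is locally connected. We show that it always admits maps to the plane with arbitrarily small fibers, and that it is planar if it is an arcwise connected or aposyndetic continuum. Planarity remains undecided for a restricted class of one dimensional continua.
\end{abstract}

\maketitle

\section{Statement of Results}

Let $X$ be a compact Hausdorff space and $n\geq 2$. A \emph{complex Haar system} on $X$ is an $n$-dimensional subspace $V\subset C(X,\bbc)$ whose non-zero elements have at most $n-1$ zeros. By theorems of Haar and Kolmogorov \cite{haar,kolmogorov}, these are the subspaces in which every continuous function has a unique best uniform approximation. If $X\subset\bbc$ has at least $n$ points, the polynomials of degree less than $n$ are an example.

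A space with a real Haar system embeds in the circle. This is the theorem of Mairhuber, Sieklucki and Curtis \cite{mairhuber,sieklucki,curtis}; see also \cite{mw}. The complex problem asks whether a space with a complex Haar system must be \emph{planar}, that is, embed in $\bbc$. Schoenberg and Yang \cite{sy} proved this for finite polyhedra. Henderson and Ummel \cite{hu}, confirming a conjecture of Overdeck \cite{overdeck}, proved it for locally connected spaces, and we know of no later extension. These results rest on the list of forbidden subspaces for planar Peano continua, which says little about other compacta.

Our first result, proved in \S\ref{exchange}, needs no hypothesis on $X$. A compact metric space is \emph{quasi-planar} if for every $\epsilon>0$ it has a map to $\bbc$ whose fibers have diameter less than $\epsilon$.

\begin{theorem}\label{main1}
A compact Hausdorff space which carries a complex Haar system is metrizable and quasi-planar.
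\end{theorem}

The rest of the paper produces actual embeddings. A continuum $X$ is \emph{semi-locally connected at} a finite set $A$ if every point of $X-A$ has a neighborhood which is a continuum in $X-A$. It is \emph{aposyndetic} if this holds for all singletons $A$. In \S\S\ref{basic}--\ref{filling} we prove

\begin{theorem}\label{main2}
A continuum $X$ with an $n$-dimensional complex Haar system is planar in each of the following cases:
\begin{enumerate}
\item[(i)] $\dim X\geq 2$;
\item[(ii)] a set of one or two points separates $X$;
\item[(iii)] $X$ is semi-locally connected at some set of $n-2$ points.
\end{enumerate}
\end{theorem}

The main case is (iii). We build an antisymmetric function without zeros on the pairs of distinct points of $X$, extend it to a Peano continuum containing $X$, and apply a theorem of Skopenkov \cite{skopenkov}. In \S\ref{arcwise} we deduce

\begin{theorem}\label{main3}
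A non-degenerate continuum which is arcwise connected or aposyndetic carries a complex Haar system if and only if it is planar.
\end{theorem}

Both classes properly contain the Peano continua. The theorem cannot be proved by passing to Peano subcontinua. For instance, replacing the middle of one edge of $K_{3,3}$ by a $\sin(1/x)$ curve gives an arcwise connected non-planar continuum whose Peano subcontinua are all planar.

We do not settle the problem for every compact space. Corollary \ref{left} describes the case which remains.

\section{Basic Constructions}\label{basic}

We write $F(X)$ for the space of ordered pairs of distinct points of $X$, $B_m(X)$ for the space of its $m$-element subsets, and $\bbc^*=\bbc-0$. Standard facts about continua and plane topology can be found in \cite{kuratowski}.

Fix a Haar system $V$ on $X$ with basis $f_1,\ldots,f_n$. The alternating function
$$D(x_1,\ldots,x_n)=\det\big(f_i(x_j)\big)$$
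is non-zero when the $x_j$ are distinct. We allow finite sets as arguments of $D$ when the resulting sign does not matter.

Let $A\in B_{n-2}(X)$. The elements of $V$ vanishing on $A$ form a two dimensional space. Choose a basis $f,g$ of it and put $v=(f,g)$. Then
$$\Delta(x,y):=\det\big(v(x),v(y)\big)$$
is a non-zero constant multiple of $D(A,x,y)$. Hence
$$h=h_A=[f:g]:X-A\longrightarrow \bbc P^1=S^2$$
is continuous and injective. This projection is the classical tool of the subject \cite{sy}.

\begin{lemma}\label{proper}
A closed set $K\subset X$ which misses $n-2$ points of $X$ is planar. In particular $X$ is metrizable.
\end{lemma}

\begin{proof}
If $K\cap A=\emptyset$, then $h$ embeds $K$ in $S^2$. This embedding is not onto, since it factors through $\bbc^2-0$ and $\pi_2(\bbc^2-0)=0$. It follows that the compact Hausdorff space $X$ is locally metrizable, hence metrizable.
\end{proof}

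The next lemma contains Theorem \ref{main2}(i).

\begin{lemma}\label{reduce}
If $X$ is not planar, then $n\geq3$ and $X$ is the union of a non-planar one dimensional continuum and at most $n-3$ isolated points.
\end{lemma}

\begin{proof}
By Lemma \ref{proper}, $n\geq 3$, and in any partition of $X$ into two closed sets one of them has at most $n-3$ points. Remove a finite open set of largest cardinality. What remains is a non-planar continuum on which $V$ is still a Haar system. So we may assume that $X$ is connected.

Suppose $\dim X\geq2$. By the sum theorem some closed set $K$ missing a set $A\in B_{n-2}(X)$ has dimension two, so $h_A(K)$ contains an open disc. Its preimage is an open subset of $X$ homeomorphic to $\bbc$. Take concentric open discs $E_1\subsetneq E_2$ in it, and a new set $A\subset E_1$. Then $h$ embeds $X-E_1$. The set $X-E_2$ is connected because $X$ and $\partial E_2$ are. Its image therefore misses the complementary disc of the annulus $h(\overline E_2-E_1)$ which is bounded by $h(\partial E_1)$. By the Schoenflies theorem $h|_{X-E_1}$ extends to an embedding of $X$ in $S^2$. Since $S^2$ has no complex Haar system \cite{sy}, $X$ is planar, a contradiction.
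\end{proof}

From here to the end of \S\ref{filling} we may and do assume that $n\geq 3$ and that $X$ is a one dimensional metric continuum.

\section{Exchanging Two Points}\label{exchange}

A \emph{fork} at $p\in X$ consists of continua $J_1,J_2$ with $J_1\cap J_2=\{p\}$, together with points $y_i\in J_i-p$. It determines a continuum
\begin{equation}\label{L}
L=(\{y_1\}\times J_2)\cup(J_1\times\{y_2\})\subset F(X)
\end{equation}
which joins $(y_1,p)$ to $(p,y_2)$. This takes the place of the exchange of points along a triod used in the real case \cite{mairhuber}.

\begin{lemma}\label{fork}
Let $Q$ be an open neighborhood of $p$.
\begin{enumerate}
\item[(a)] If $Z$ is open and closed in $Q-p$ and $p\in\overline Z$, then $Z\cup\{p\}$ contains arbitrarily small non-degenerate continua through $p$.
\item[(b)] Let $\kappa$ be a locally constant function on $Q-p$ such that $\kappa(y_1)=\kappa(y_2)$ for every fork at $p$ in $Q$. Then $\kappa$ is constant near $p$.
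\item[(c)] If $\kappa$ is a symmetric locally constant function on $F(Q)$, then $\kappa(p,y)$ is constant for $y$ near $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $B\subset Q$ be a small closed ball about $p$. If the component of $p$ in the compact set $(Z\cap B)\cup\{p\}$ were a point, this set would contain relatively open and closed neighborhoods $P'\subsetneq P$ of $p$ lying in the interior of $B$. Then $P-P'$ would be a non-empty proper open and closed subset of $X$.

(b) If $\kappa$ is not constant near $p$, its values can be divided into two classes whose preimages both accumulate at $p$. Applying (a) to these preimages gives a fork with $\kappa(y_1)\neq\kappa(y_2)$.

(c) Since $\kappa$ is constant on the continuum (\ref{L}), this follows from (b).
\end{proof}

\begin{corollary}\label{face}
Let $K\subset X-A$ be compact and let $Z\subset X-K$ be connected. Then $Z$ has a neighborhood $Q\subset X-K$ such that $h(Q-A)$ lies in a single component of $S^2-h(K)$.
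\end{corollary}

\begin{proof}
For $y\in X-K-A$ let $\kappa(y)$ be the homotopy class of the map $K\to\bbc^*$, $x\mapsto D(A,y,x)$. It is locally constant. For $p\in A$, the class of $x\mapsto D(A-p,z,z',x)$ is symmetric and locally constant in $(z,z')$. By Lemma \ref{fork}(c), $\kappa$ extends to a locally constant function on $X-K$, so it is constant near $Z$.

Now $\Delta(x,y)/\Delta(x,y')$ is a M\"obius function of $h(x)$ with zero $h(y)$ and pole $h(y')$. By the Borsuk--Eilenberg criterion, it is null-homotopic on $K$ exactly when $h(K)$ does not separate these two points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $K$ be the complement of an open ball of diameter less than $\epsilon$. Choose a non-degenerate continuum $Z$ in this ball, and take $A\subset Z$. By Corollary \ref{face}, $Z$ has a closed neighborhood $Q\subset X-K$ with $h(Q-A)$ inside one component $W$ of $S^2-h(K)$.

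The compact set $h(X-\operatorname{int}Q)$ has dimension at most one, so it misses a point $w\in W$. Since $W-w$ is a connected ANR and $\dim Q\leq1$, the map $h|_{\partial Q}$ extends to a map $Q\to W-w$. Using $h$ outside $Q$ we obtain a map $X\to S^2-w$. A fiber with more than one point lies over $W$, and hence misses $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(ii)]
We use two facts about a compact set $K\subset S^2$. First, a continuum $J$ meeting $K$ in a finite set $S$ lies in a Peano continuum which also meets $K$ in $S$. To see this, cover $J-S$ by small closed discs missing $K$ and accumulating only at $S$. Second, an arc which meets $K$ only in one or both of its ends can be widened to a closed disc, by the Schoenflies theorem. Then $K$ lies in the complementary closed disc, with those ends on its boundary.

Write $X-S=O_1\sqcup O_2$, where $|S|\leq 2$ is least possible and the $O_i$ are non-empty and open. Put $X_i=O_i\cup S$. It suffices to embed $X_1$, and likewise $X_2$, in a disc with $S$ on the boundary. Note that proper closed subsets of $X$ are planar by Lemma \ref{proper}.

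If $|S|=1$, take a small non-degenerate continuum $J\subset X_2$ through $S$, embed $X_1\cup J$, and apply the two facts.

If $|S|=2$, then $X$ has no cut point. So for each non-empty open and closed $O\subset O_2$, the closure of $O$ is $O\cup S$ and is a continuum. If $O_2$ is disconnected, take $O\neq O_2$, embed $X_1\cup O$, and apply the two facts to $J=O\cup S$. If $O_2$ is connected, take $A\subset O_2$. By Corollary \ref{face}, $h(O_2-A)$ lies in one component $W$ of $S^2-h(X_1)$. By Lemma \ref{fork}(a) and the first fact, both points of $h(S)$ are accessible from $W$ by arcs. They are thus joined by an arc through $W$, and the second fact applies.
\end{proof}

\section{Thickening}\label{thick}

We need the following consequence of Claytor's theorem \cite{claytor}.

\begin{theorem}[Skopenkov \cite{skopenkov}]\label{sko}
A Peano continuum $Y$ is planar if there is a continuous map $G:F(Y)\to\bbc^*$ with $G(y,x)=-G(x,y)$.
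\end{theorem}

{\sc Caveat 1}: This fails for general continua, the $3$-adic solenoid being a counterexample \cite{skopenkov}. We compensate by prescribing $G$ near the diagonal.

\begin{proposition}\label{criterion}
Let $A\subset X$ be finite and non-empty, and let $v:X-A\to\bbc^2$ be continuous with $\Delta(x,y)=\det(v(x),v(y))\neq0$ for $x\neq y$. Suppose that a continuous antisymmetric map $G:F(X)\to\bbc^*$ agrees with $\Delta$ near the diagonal of $X-A$. Then $X$ is planar.
\end{proposition}

\begin{proof}
Scale the metric so that the points of $A$ are more than $2$ apart. Put
$$N_0=\{x : d(x,A)\geq \tfrac12\},\qquad N_{p,k}=\{x : 2^{-k-1}\leq d(x,p)\leq2^{-k}\}$$
for $p\in A$ and $k\geq1$. The indices form a tree, in which $0$ is adjacent to each $(p,1)$ and $(p,k)$ is adjacent to $(p,k+1)$. The \emph{depth} of an index is its distance from $0$.

The map $h=[v]$ is injective. So we can choose compact neighborhoods $W_\alpha\subset S^2$ of the sets $h(N_\alpha)$ which are disjoint whenever their indices are at distance exactly two. In the disjoint union of the $W_\alpha$, glue sets with adjacent indices along their intersections, and call the result $M$. The natural map $\pi:M\to S^2$ is injective on $W_\alpha\cup W_\beta$ for adjacent $\alpha,\beta$, and the interiors of these unions cover $M$. Adding each $p\in A$ as the limit of the sets $W_{p,k}$ gives a compact metrizable space $\widehat M=M\cup A$. It contains $X$, a point $x\in N_\alpha$ being identified with $h(x)\in W_\alpha$.

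Extend $v$ continuously over $M$, and project its value at $z$ orthogonally onto the line $\pi(z)$. After shrinking the $W_\alpha$, this gives an extension without zeros and with $[v]=\pi$. It extends $\Delta$ to $M\times M$. Choose a closed symmetric neighborhood $O$ of the diagonal in $M\times M$, contained in the union of the sets $(W_\alpha\cup W_\beta)^2$ with $\alpha,\beta$ adjacent, such that $G=\Delta$ on $O\cap F(X)$. Then $O\cap F(M)$ is closed in $F(\widehat M)$, and $\Delta$ has no zeros on it. By Tietze's theorem and antisymmetrization, there is a continuous antisymmetric map $\widehat G:F(\widehat M)\to\bbc$ equal to $G$ on $F(X)$ and to $\Delta$ on $O\cap F(M)$.

Let $Z_k$ be the set of zeros of $\widehat G$ with at least one coordinate in some $W_\alpha$ of depth $k$. It avoids $O$, so it is compact, and it misses $X\times X$. Fix a metric on $\widehat M$. There is then $\delta_k>0$ such that no pair in $Z_k$ has both coordinates within $\delta_k$ of $X$. We may assume that the $\delta_k$ decrease.

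For $\alpha$ of depth $k$, cover $h(N_\alpha)$ by finitely many closed round discs in $W_\alpha$, centered on $h(N_\alpha)$ and lying within $\delta_k$ of $X$ in $\widehat M$. Let $Y\subset\widehat M$ be the union of $A$ and all these discs. It is a continuum containing $X$, and it is locally connected off $A$. A continuum cannot fail to be locally connected at only finitely many points, so $Y$ is a Peano continuum. Looking at the coordinate of smaller depth shows that $\widehat G$ has no zeros on $F(Y)$. By Theorem \ref{sko}, $Y$ is planar.
\end{proof}

\section{Filling the Punctures}\label{filling}

We now prove Theorem \ref{main2}(iii). Let $X$ be semi-locally connected at $A\in B_{n-2}(X)$. By part (ii) we may assume that $X$ has no cut point. Put $X_0=X-A$ and fix $x_0\in X_0$.

Since $\dim X=1$, there is a map $u:X_0\to\bbc^*$ equal to $\Delta(x_0,\cdot)$ outside a small neighborhood of $x_0$. Replace $v$ by $v/u$, and $\Delta$ accordingly, so that $\Delta(x_0,\cdot)$ is constant near $A$. Our aim is to correct $\Delta$ so that it extends to $F(X)$.

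\subsection{Logarithms at a Puncture}
For $p\in A$ and $x\in X_0$ write
$$\sigma_p(x)=(A-p)\cup\{x\}\in B_{n-2}(X-p),\qquad b_p=\sigma_p(x_0).$$
Call a set \emph{$p$-admissible} if it lies, together with $b_p$, in a continuum in $B_{n-2}(X-p)$.

\begin{lemma}\label{adm}
The space $X_0$ has finitely many components. They are open, and each compact subset of a component lies in a continuum in that component. Each $q\in A$ has a continuum neighborhood meeting $A$ only in $q$. Finally, $\sigma_p(K)$ is $p$-admissible for every compact $K\subset X_0$.
\end{lemma}

\begin{proof}
Points of $X_0$ have continuum neighborhoods in $X_0$, and this gives the second assertion. Take small open balls with disjoint closures about the points of $A$. A component of $X_0$ lying inside one of them would make its center a cut point. So every component meets the compact complement of the balls, and there are finitely many.

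Cover the boundary of the ball about $q$ by finitely many continua in $X_0$. Their union with the closed ball has finitely many components, and one of these is the required neighborhood of $q$.

Suppose that two components $C_1,C_2$ both accumulate at $q\in A-p$. Lemma \ref{fork}(a) gives a fork at $q$ with $J_i\subset C_i\cup\{q\}$. Adding $A-\{p,q\}$ to the pairs in (\ref{L}) gives a continuum in $B_{n-2}(X-p)$ which meets $\sigma_p(C_1)$ and $\sigma_p(C_2)$. Since $X-p$ is connected, any two components are linked by a chain of such steps. The last assertion follows.
\end{proof}

For $b\in B_{n-2}(X-p)$ and $y,y'\neq p$ near $p$, define
$$\rho_p(b;y,y')=\frac{D(b,p,y)\,D(b_p,p,y')}{D(b,p,y')\,D(b_p,p,y)} .$$
This does not depend on the orderings of $b$ and $b_p$. By our normalization,
\begin{equation}\label{ratio}
\rho_p(\sigma_p(x);y,y')=\Delta(x,y)/\Delta(x,y').
\end{equation}

Let $\cK\subset B_{n-2}(X-p)$ be a continuum containing $b_p$. Take an open neighborhood $Q$ of $p$ missing all the sets $b\in\cK$, and fix $y_0\in Q-p$. The homotopy class on $\cK$ of $b\mapsto D(b,z,z')/D(b,p,y_0)$ is symmetric and locally constant in $(z,z')\in F(Q)$. By Lemma \ref{fork}(c), $\rho_p(\cdot\,;y,y')$ is null-homotopic on $\cK$ for $y,y'$ near $p$. It therefore has a unique logarithm
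$$\lambda_p(b;y,y')$$
vanishing at $b_p$, and this is jointly continuous. By uniqueness it is \emph{additive}, meaning that $\lambda_p(b;y,y')+\lambda_p(b;y',y'')=\lambda_p(b;y,y'')$. For the same reason, enlarging $\cK$ does not change $\lambda_p$ once $y,y'$ are close enough to $p$.

\begin{lemma}\label{straight}
Let $S$ be a locally compact metric space, and let $\Psi(s,y)\in\bbc^*$ be continuous for $(s,y)$ near $S\times\{p\}$ with $y\neq p$. Suppose that near each $(s,p,p)$ we are given a continuous additive logarithm $\mu(s;y,y')$ of $\Psi(s,y)/\Psi(s,y')$, and that these agree as germs along $S\times\{(p,p)\}$. Then there is a continuous $e:S\times(X-p)\to\bbc$, supported in any prescribed neighborhood of $S\times\{p\}$, such that
$$e(s,y)-e(s,y')=\mu(s;y,y')$$
near $S\times\{(p,p)\}$. The function $\Psi\exp(-e)$ extends continuously and without zeros over $S\times\{p\}$.
\end{lemma}

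\begin{proof}
Cover $S$ by relatively compact open sets $S_i$ such that a logarithm $\mu_i$ is given on $S_i\times(U_i-p)^2$, where $\overline S_i\times \overline U_i$ lies in the prescribed neighborhood. Choose a subordinate locally finite partition of unity $\phi_i$, points $y_i\in U_i-p$, and functions $\chi_i$ supported in $U_i$ and equal to $1$ near $p$. Put
$$e(s,y)=\sum_i\phi_i(s)\chi_i(y)\mu_i(s;y,y_i).$$
Additivity gives the stated identity. Hence $\Psi\exp(-e)$ is independent of $y$ near $S\times\{p\}$, and so it extends.
\end{proof}

\subsection{The Extension}
Number $A=\{p_1,\ldots,p_{n-2}\}$ and put $X_j=X_0\cup\{p_1,\ldots,p_j\}$.

\begin{proposition}\label{extend}
For $0\leq j\leq n-2$ there is a continuous symmetric function $\ell_j:F(X_0)\to\bbc$ such that $\Delta\exp(-\ell_j)$ extends to a continuous map $G_j:F(X_j)\to\bbc^*$, and:
\begin{enumerate}
\item[(a)] $\ell_j=0$ near the diagonal of $X_0$, and near $X_0\times\{p_i\}$ for $i>j$;
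\item[(b)] for $q=p_i$ with $i\leq j$ and for each $y\in X_0$,
$$\ell_j(x,y)-\ell_j(x',y)-\lambda_q(\sigma_q(y);x,x')\longrightarrow0\quad\text{as }x,x'\to q.$$
\end{enumerate}
\end{proposition}

The map $G_{n-2}$ satisfies the hypothesis of Proposition \ref{criterion}, so this will complete the proof of Theorem \ref{main2}.

\begin{proof}
Take $\ell_0=0$. Suppose that $\ell_j$ has been constructed, and put $p=p_{j+1}$. We want to apply Lemma \ref{straight} to $G_j$ with $S=X_j$. Over $X_0$ we have the logarithms $\lambda_p(\sigma_p(x);y,y')$, by (a), (\ref{ratio}) and Lemma \ref{adm}. We must continue them across each $q=p_i$ with $i\leq j$.

{\bf Step 1}: \emph{An auxiliary continuum.} Let $K$ be a continuum neighborhood of $q$ with $K\cap A=\{q\}$. For each component $C_t$ of $X_0$ meeting $K$, choose $a_t\in K\cap C_t$. Let $\cK\subset B_{n-2}(X-p)$ be a continuum containing $b_p$ and the finitely many $\sigma_p(a_t)$. Form a continuum $\Sigma$ from the disjoint union of $K$ and $\cK$ by identifying each $a_t$ with $\sigma_p(a_t)$.

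Let $Q$ be a small open neighborhood of $p$ which misses $K$, $A-p$ and all the sets in $\cK$. For $y,y'\in Q-p$ define $H_{y,y'}:\Sigma\to\bbc^*$ by
$$H_{y,y'}(x)=\frac{G_j(x,y)}{G_j(x,y')}\quad(x\in K),\qquad H_{y,y'}(b)=\rho_p(b;y,y')\quad(b\in\cK).$$
By (a) and (\ref{ratio}), the two formulas agree at the $a_t$ when $Q$ is small. Note that $H_{y,y'}H_{y',y''}=H_{y,y''}$.

{\bf Step 2}: \emph{$H_{y_1,y_2}$ is null-homotopic for every fork at $p$ in $Q$.} Let $L$ be as in (\ref{L}), with $\beta_1=(y_1,p)$ and $\beta_2=(p,y_2)$. For $\beta\in L$ and $b\in\cK\cup\sigma_p(K-q)$ put
$$P(\beta,b)=\frac{D(b,\beta)\,D(b_p,\beta_2)}{D(b,\beta_2)\,D(b_p,\beta)}.$$
Then $P(\beta_2,b)=1$ and $P(\beta_1,b)=\rho_p(b;y_1,y_2)$.

Let $\tau\beta\in B_{n-2}(X-q)$ be the union of $A-\{p,q\}$ with the two points of $\beta$. Since $\tau\beta_i=\sigma_q(y_i)$, the continuum $\tau L$ is $q$-admissible. For $x,x'$ near $q$ the definitions give
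$$\frac{P(\beta,\sigma_p(x))}{P(\beta,\sigma_p(x'))}=\frac{\rho_q(\tau\beta;x,x')}{\rho_q(\tau\beta_2;x,x')} .$$
This has the additive logarithm $\lambda_q(\tau\beta;x,x')-\lambda_q(\tau\beta_2;x,x')$. Apply Lemma \ref{straight} at $q$ with $S=L$. We get a function $e(\beta,x)$, vanishing when $x$ is one of the $a_t$, such that $P(\beta,\sigma_p(x))\exp(-e(\beta,x))$ extends to $L\times K$. Together with $P$ on $L\times\cK$, this defines a continuous family of maps $P_\beta:\Sigma\to\bbc^*$. As $L$ is connected, $P_{\beta_1}$ and $P_{\beta_2}$ are homotopic.

Both $P_{\beta_2}$ and $P_{\beta_1}/H_{y_1,y_2}$ equal $1$ on $\cK$. On $K-q$ they have the logarithms
$$-e(\beta_2,x)\qquad\text{and}\qquad \ell_j(x,y_1)-\ell_j(x,y_2)-e(\beta_1,x),$$
which vanish at the $a_t$. The first is constant near $q$. The second has a limit at $q$, by (b) and the Cauchy criterion. So both maps have logarithms on $\Sigma$, and $H_{y_1,y_2}$ is null-homotopic.

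{\bf Step 3}: \emph{Continuing the logarithms.} By Step 2 and Lemma \ref{fork}(b), $H_{y,y'}$ is null-homotopic for all $y,y'$ near $p$. Let $\mu$ be its logarithm on $\Sigma$ vanishing at $b_p$. It is jointly continuous and additive, and it equals $\lambda_p$ on $\cK$.

We check that $\mu$ agrees with $\lambda_p\circ\sigma_p$ near a given point $x\in K\cap C_t$. Choose a continuum $K'\subset C_t$ which contains $a_t$ and is a neighborhood of $x$. Repeat the construction with $K\cup K'$ in place of $K$, keeping $\cK$ and all the chosen points. By uniqueness the new logarithm extends $\mu$ for $y,y'$ near $p$. For such $y,y'$, it and $\lambda_p\circ\sigma_p$ are logarithms of the same function on $K'$, by (a), and they agree at $a_t$. Hence they agree on $K'$.

{\bf Step 4}: \emph{Filling $p$.} Lemma \ref{straight} now applies to $G_j$ with $S=X_j$. We take the resulting function $e(x,y)$ to be supported where
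$$d(y,p)<\min\{r,\ \tfrac13\,d(x,X-X_j)\},$$
with $r>0$ less than half of every distance between distinct points of $A$. Put
$$\ell_{j+1}(x,y)=\ell_j(x,y)+e(x,y)+e(y,x).$$
Near $X_j\times\{p\}$ the last term vanishes. So $G_j(x,y)\exp(-e(x,y)-e(y,x))$ extends over $X_j\times\{p\}$, and by antisymmetry over $F(X_{j+1})$. Condition (a) follows from the choice of support. Condition (b) holds at $p$ by the defining identity for $e$. It persists at the earlier points of $A$ because the added terms are continuous there.
\end{proof}

\section{Arcwise Connected and Aposyndetic Continua}\label{arcwise}

It remains to find sets at which $X$ is semi-locally connected. In this section $X$ is any non-degenerate metric continuum.

\medskip
{\sc Caveat 2}: It is not enough to treat the points one at a time. The suspension of a Cantor set is semi-locally connected at each pole, but not at the set of both poles.

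\begin{lemma}\label{lc}
If $O\subset X$ is open and locally connected, then $X$ is semi-locally connected at every finite non-empty $A\subset O$.
\end{lemma}

\begin{proof}
Given $x\notin A$, take an open $U\supset A$ with $\overline U\subset O-x$. Cover $\partial U$ by finitely many continua in $O-A$. Each component of $X-U$ meets $\partial U$, so the union of $X-U$ with these continua has finitely many components. One of them is a neighborhood of $x$.
\end{proof}

Call $p\in X$ \emph{colocal} if it has arbitrarily small open neighborhoods with connected complement. We will use repeatedly the following fact: if $M\subset Z$ are continua and $O$ is open and closed in $Z-M$, then $M\cup O$ is a continuum.

\begin{lemma}\label{select}
Suppose that every proper subcontinuum of $X$ misses infinitely many colocal points. Then for each $m\geq1$, $X$ is semi-locally connected at some set of $m$ points.
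\end{lemma}

\begin{proof}
Suppose first that the complement of some subcontinuum $M$ is a disjoint union of non-empty open sets $O_1,\ldots,O_m$. Each $X-O_i$ is a continuum, so there are colocal points $p_i\in O_i$. Let $U_i\subset O_i$ be small open neighborhoods of the $p_i$ with connected complements. Each $M\cup(O_i-U_i)$ is a continuum, and hence so is $X-\bigcup U_i$. Thus $A=\{p_1,\ldots,p_m\}$ works.

Otherwise choose a proper subcontinuum $M_0$ whose complement splits into the largest possible number of disjoint non-empty open sets. Let $O$ be one of them and put $M=X-O$. No continuum $N\supset M$ separates $X$, for otherwise the complement of the continuum $M_0\cup(N\cap O)$ would have more pieces.

Let $A$ consist of $m$ colocal points of $O$. Take small open neighborhoods $U_i\subset O$ of these points with connected complements. Each $U_i$ is connected, since the continuum $X-U_i\supset M$ does not separate. Put $Z=X-\bigcup U_i$. Consider the unions of all the $\overline U_i$ with finitely many components of $Z$, including the one containing $M$, and choose such a union $N$ with the fewest components.

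Suppose $N$ splits into two non-empty closed sets. By minimality no component of $Z$ meets both. The cut-wire theorem then extends the splitting to $Z\cup N=X$, which is impossible. So $N$ is a continuum, and $X-N$ is connected and lies in one component of $Z$. Thus finitely many components of $Z$ cover the open set $X-\bigcup\overline U_i$, and each point of that set has one of them as a neighborhood. Since the $U_i$ are arbitrarily small, $X$ is semi-locally connected at $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Planar continua carry the polynomial systems. Conversely let $X$ carry a Haar system, so that it is metrizable. By Theorem \ref{main2}(ii) we may assume that $X$ has no cut point.

Suppose $X$ is aposyndetic. For each $p$, the connected space $X-p$ is covered by the interiors of its subcontinua, so each of its compact subsets lies in one subcontinuum. Hence every point is colocal. Lemma \ref{select} and Theorem \ref{main2}(iii) show that $X$ is planar.

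Suppose $X$ is arcwise connected. Krasinkiewicz and Minc \cite{km1,km2} proved that every non-degenerate arcwise connected metric continuum has at least two colocal points. Applied to $X/M$, this shows that every proper subcontinuum $M$ misses a colocal point of $X$. If each $M$ misses infinitely many, we conclude as before. If some $M$ misses only finitely many, join them to $M$ by arcs, stopping each arc when it first meets $M$ or an earlier arc. The resulting continuum contains all colocal points, so it is $X$. Then $X-M$ is locally connected, and Lemma \ref{lc} and Theorem \ref{main2}(iii) apply.
\end{proof}

We close by collecting what these results say about an arbitrary compact space.

\begin{corollary}\label{left}
Suppose a non-planar compact Hausdorff space carries an $n$-dimensional complex Haar system. Then it consists of at most $n-3$ isolated points and a one dimensional quasi-planar metric continuum. This continuum is neither arcwise connected nor aposyndetic, is not separated by any set of at most two points, and has no non-empty locally connected open subset.
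\end{corollary}

We do not know whether such a space exists.

\begin{thebibliography}{99}

\bibitem{claytor} S. Claytor, \emph{Peanian continua not imbeddable in a spherical surface}, Ann. of Math. \textbf{38} (1937), 631--646.

\bibitem{curtis} P. C. Curtis, Jr., \emph{$n$-parameter families and best approximation}, Pacific J. Math. \textbf{9} (1959), 1013--1027.

\bibitem{haar} A. Haar, \emph{Die Minkowskische Geometrie und die Ann\"aherung an stetige Funktionen}, Math. Ann. \textbf{78} (1917), 294--311.

\bibitem{hu} G. W. Henderson and B. R. Ummel, \emph{The nonexistence of complex Haar systems on nonplanar locally connected spaces}, Proc. Amer. Math. Soc. \textbf{39} (1973), 640--641.

\bibitem{kolmogorov} A. N. Kolmogorov, \emph{A remark on the polynomials of P. L. Chebyshev deviating the least from a given function}, Uspekhi Mat. Nauk \textbf{3} (1948), 216--221.

\bibitem{km1} J. Krasinkiewicz and P. Minc, \emph{Dendroids and their endpoints}, Fund. Math. \textbf{99} (1978), 227--244.

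\bibitem{km2} J. Krasinkiewicz and P. Minc, \emph{Continua and their open subsets with connected complements}, Fund. Math. \textbf{102} (1979), 129--136.

\bibitem{kuratowski} K. Kuratowski, \emph{Topology}, Vol. II, Academic Press, 1968.

\bibitem{mairhuber} J. C. Mairhuber, \emph{On Haar's theorem concerning Chebychev approximation problems having unique solutions}, Proc. Amer. Math. Soc. \textbf{7} (1956), 609--615.

\bibitem{mw} S. McCullough and D. Wulbert, \emph{The topological spaces that support Haar systems}, Proc. Amer. Math. Soc. \textbf{94} (1985), 687--692.

\bibitem{overdeck} J. M. Overdeck, \emph{On the nonexistence of complex Haar systems}, Bull. Amer. Math. Soc. \textbf{77} (1971), 737--740.

\bibitem{sy} I. J. Schoenberg and C. T. Yang, \emph{On the unicity of solutions of problems of best approximation}, Ann. Mat. Pura Appl. \textbf{54} (1961), 1--12.

\bibitem{sieklucki} K. Sieklucki, \emph{Topological properties of sets admitting the Tschebycheff systems}, Bull. Acad. Polon. Sci. \textbf{6} (1958), 603--606.

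\bibitem{skopenkov} A. Skopenkov, \emph{On the deleted product criterion for embeddability in $\mathbb R^m$}, Proc. Amer. Math. Soc. \textbf{126} (1998), 2467--2476.

\end{thebibliography}

\end{document}
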